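\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{hypothesis}[theorem]{\bf Hypothesis}
\newtheorem{example}[theorem]{\bf Example}
\newcommand{\pr}{\mathrm{Pr}}
\newcommand{\ep}{\epsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title[Almost commuting conjugates]{The structure of subgroups that almost commute with their conjugates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Commuting probability, Baer--Suzuki theorem, Engel elements, profinite groups}

\begin{abstract}
We prove an approximate Baer--Suzuki theorem: we determine, up to bounded index, the subgroups $K$ of a finite group $G$ such that any two conjugates of $K$ have subgroups of bounded index generating a nilpotent group. Outside the Fitting subgroup, the only examples come from groups of transvections in special linear groups.

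This classifies the $p$-subgroups $P$ for which the commuting probabilities $\pr(P,P^x)$, computed modulo $O_p(G)$, are bounded away from zero. It gives a complete answer to a question studied by Detomi, Guralnick, Morigi and Shumyatsky.

We also show that if $\pr(K,K^x)\geq\ep$ for all $x$, then a subgroup of bounded index in $K\cap F(G)$ satisfies a left Engel identity of bounded length in $G$. If $G$ is profinite and $\pr(K,K^x)>0$ for all $x$, then $K$ has an open abelian subgroup which is subnormal in $G$.
\end{abstract}
\maketitle

\section{Introduction}

For subgroups $H$ and $K$ of a finite group $G$, the commuting probability $\pr(H,K)$ is the proportion of pairs $(h,k)\in H\times K$ with $hk=kh$. By a theorem of P.~M.~Neumann \cite{neumann}, a group with $\pr(G,G)\geq\ep>0$ has a subgroup of $\ep$-bounded index whose derived subgroup has $\ep$-bounded order. Variations for pairs of subgroups can be found in \cite{DLMS,DS,ES}.

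Detomi, Guralnick, Morigi and Shumyatsky \cite{DGMS1} studied $p$-subgroups $P$ with $\pr(P,P^x)\geq\ep$ for all $x\in G$. Their central question was whether this condition bounds $|P:P\cap O_p(G)|$ in terms of $\ep$. They showed that it does when $P$ is a Sylow subgroup. In general they obtained a bound which also depends on the Lie ranks of the composition factors in characteristic $p$. Some restriction is necessary: the transvections in $\SL_d(p)$ with a given axis form a group of order $p^{d-1}$ which satisfies the condition with $\ep=1/p^2$ \cite[Example 4.1]{DGMS1}.

We prove that this example is essentially the only one. Call a $p$-subgroup $P$ of $G$ \emph{$m$-axial} if $G/O_p(G)$ has components $L_1,\dots,L_t$, with $0\leq t\leq m$, and there are identifications $L_i/Z(L_i)=\PSL(V_i)$, with the following properties.
\begin{enumerate}
\item[(A1)] The image of $P$ in $G/O_p(G)$ lies in $L_1\cdots L_t$. Each $V_i$ has dimension at least $4$ over a field of characteristic $p$ and order at most $m$.
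\item[(A2)] The projection of $P$ to $\PSL(V_i)$ is induced by linear maps acting trivially on $W_i$ and $V_i/W_i$, for some subspace $W_i$ of codimension at most $m$.
\item[(A3)] If $g\in G$ and $L_i^g=L_j$, where possibly $i=j$, then the resulting isomorphism $\PSL(V_i)\to\PSL(V_j)$ is induced by a semilinear bijection $V_i\to V_j$.
\end{enumerate}
The case $t=0$, which is the only possibility when $p>m$, means that $P\leq O_p(G)$. Condition (A3) excludes graph automorphisms.

Our main theorem applies to arbitrary subgroups, and its hypothesis is weaker than a bound on commuting probabilities. For $n=1$ this hypothesis is the one in the Baer--Suzuki theorem, and is equivalent to $K\leq F(G)$.

\begin{theorem}\label{main1}
Let $K$ be a subgroup of a finite group $G$.
\begin{enumerate}
\item Suppose that for each $x\in G$ there is a subgroup $K_x$ of index at most $n$ in $K$ such that $\langle K_x,K_x^{\,x}\rangle$ is nilpotent. Then, for some $n$-bounded $m$, the group $K$ has a nilpotent subgroup of index at most $m$ whose Sylow subgroups are all $m$-axial in $G$.
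\item Conversely, if $K$ has such a subgroup, then the hypothesis of {\rm(1)} holds with an $m$-bounded $n$.
\end{enumerate}
\end{theorem}

For commuting probability we obtain the following.

\begin{theorem}\label{main2}
Let $K$ be a subgroup of a finite group $G$ with $\pr(K,K^x)\geq\ep>0$ for all $x\in G$. Then, for some $\ep$-bounded $m$, the group $K$ has a nilpotent subgroup of index at most $m$ whose Sylow subgroups are all $m$-axial in $G$.

Conversely, if $O_p(G)=1$ and a $p$-subgroup $P$ has an $m$-axial subgroup of index at most $m$, then $\pr(P,P^x)\geq\delta$ for all $x\in G$, where $\delta>0$ depends only on $m$.
\end{theorem}

In particular, Theorems 1.3 and 1.5 of \cite{DGMS1} can be strengthened as follows. The first of those theorems restricts the groups of all Lie types, and the second needs a further $p$-layer above the components.

\begin{corollary}\label{cor}
Let $P$ be a $p$-subgroup of a finite group $G$ with $\pr(P,P^x)\geq\ep>0$ for all $x\in G$.
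\begin{enumerate}
\item If $G$ has no composition factor $\PSL_d(p^k)$ with $d>r$, then $|P:P\cap O_p(G)|$ is $(r,\ep)$-bounded.
\item In all cases, a subgroup of $\ep$-bounded index in $P$ maps into the product of the components of $G/O_p(G)$.
\end{enumerate}
\end{corollary}

None of these results describes how $K\cap F(G)$ is embedded in $G$; they are vacuous when $G$ is a $p$-group. The next theorem deals with this part of $K$.

\begin{theorem}\label{main3}
Let $K$ be a subgroup of a finite group $G$ with $\pr(K,K^x)\geq\ep>0$ for all $x\in G$. There are an $\ep$-bounded integer $c$ and a subgroup $Q$ of $\ep$-bounded index in $K\cap F(G)$ such that
\[ [g,a_1,\dots,a_c]=1\quad\text{for all } g\in G \text{ and } a_1,\dots,a_c\in Q.\]
\end{theorem}

For closed subgroups of a profinite group, commuting probability is defined by Haar measure. It was shown in \cite[Theorem 1.7]{DGMS1} that $O_{p,p'}(G)$ is open if $\pr(P,P^x)>0$ for a Sylow $p$-subgroup $P$ and all $x$. The same condition for the subgroup $[P,A]$, where $A$ is a group of coprime automorphisms, is considered in \cite{DGMS2}. Here we treat all closed subgroups, and no exceptions arise.

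\begin{theorem}\label{main4}
Let $K$ be a closed subgroup of a profinite group $G$ with $\pr(K,K^x)>0$ for all $x\in G$. Then $K$ has an open abelian subgroup which is subnormal in $G$. It can be chosen inside a closed nilpotent subnormal subgroup of defect at most $3$.
\end{theorem}

Thus, if $K$ is a pro-$p$ group, then $K\cap O_p(G)$ is open in $K$. For a Sylow subgroup this is the result of \cite{DGMS1} just quoted. Example \ref{example} shows that in Theorem \ref{main4} the nilpotent subgroup cannot be required to be normal, and that in Theorem \ref{main3} the class of $\langle Q^G\rangle$ cannot be bounded.

Theorems \ref{main1} and \ref{main2} depend on the classification of finite simple groups, while Theorems \ref{main3} and \ref{main4} do not. We make no attempt to estimate the bounds.

Section \ref{prelim} contains preliminary material and Section \ref{reductions} some reductions. Almost simple groups are treated in Section \ref{simple}, and Theorems \ref{main1} and \ref{main2} are proved in Section \ref{thms}. Section \ref{local} develops a topological argument, from which Theorems \ref{main3} and \ref{main4} are deduced in the last two sections.

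\section{Preliminaries}\label{prelim}

Groups act on the right, and $[a,b]=a^{-1}a^b$. We use the Baer--Suzuki theorem in this form: a $p$-element $a$ of a finite group $G$ lies in $O_p(G)$ if $\langle a,a^x\rangle$ is a $p$-group for all $x\in G$ \cite[Theorem 3.8.2]{go}. The next two lemmas follow from the main theorem of Isaacs \cite{isaacs} and from \cite[Lemma 2.1]{eberhard}, respectively.

\begin{lemma}\label{isaacs}
A finite $p$-group $P$ acting faithfully on a finite $p'$-group has an orbit of length at least $|P|^{1/2}$.
\end{lemma}

\begin{lemma}\label{generation}
Let $X$ be a symmetric subset of a finite group $G$ with $1\in X$ and $|X|\geq|G|/n$. Then each element of $\langle X\rangle$ is a product of at most $3n$ elements of $X$.
\end{lemma}

The following argument is a classical one from the theory of BFC-groups.

\begin{lemma}\label{bfc}
Let $H,K$ be subgroups of an arbitrary group, and suppose that each element of $H$ has at most $m$ conjugates under $K$. Then there are $k_1,\dots,k_m\in K$ such that the set $\{[g,k]\mid g\in C_H(k_1,\dots,k_m),\ k\in K\}$ has at most $m^2$ elements.
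\end{lemma}
\begin{proof}
Take $h\in H$ with as many $K$-conjugates as possible, and list these as $h^{k_1},\dots,h^{k_m}$, allowing repetitions. If $g\in H$ centralizes all $k_i$, then by maximality the elements $gh^{k_i}$ are all the $K$-conjugates of $gh$. So for $k\in K$ we have $g^kh^k=gh^{k_i}$ for some $i$, and $[g,k]=h^{k_i}(h^k)^{-1}$.
\end{proof}

We deduce a version of Neumann's theorem for two subgroups. For normal subgroups see \cite{ES}; compare also \cite{DS}.

\begin{lemma}\label{pairs}
Let $H,K$ be subgroups of a finite group with $\pr(H,K)\geq\ep$. There are subgroups $H_0\leq H$ and $K_0\leq K$ of $\ep$-bounded index such that $[H_0,K_0]$ has $\ep$-bounded order and is central in $\langle H_0,K_0\rangle$.
\end{lemma}
\begin{proof}
At least $\ep|H|/2$ elements of $H$ have at most $2/\ep$ conjugates under $K$, and symmetrically. By Lemma \ref{generation} we may pass to subgroups of bounded index and assume that each element of either group has boundedly many conjugates under the other. By Lemma \ref{bfc} we may then assume that $C=\{[h,k]\mid h\in H,\,k\in K\}$ has bounded size. The identities
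\[ [h,k]^{k'}=[h,k']^{-1}[h,kk'],\qquad [h,k]^{h'}=[hh',k][h',k]^{-1}\]
show that $H_0=C_H(C)$ and $K_0=C_K(C)$ have bounded index. Commutation is bimultiplicative on $H_0\times K_0$. Hence the central subgroup $[H_0,K_0]$ is generated by at most $|C|$ elements of order at most $|C|$.
\end{proof}

\begin{corollary}\label{virtual}
Let $K$ be a subgroup of a finite group $G$ with $\pr(K,K^x)\geq\ep$ for all $x\in G$. For each $x$ there is a subgroup $Q$ of $\ep$-bounded index in $K$ such that $\langle Q,Q^x\rangle$ is nilpotent and $|[Q,Q^x]|$ is $\ep$-bounded.
\end{corollary}
\begin{proof}
Apply Lemma \ref{pairs} to $(K,K)$ and to $(K,K^x)$, and intersect. We obtain a nilpotent $Q$ for which $[Q,Q^x]$ has bounded order and is central in $\langle Q,Q^x\rangle$.
\end{proof}

\section{Some reductions}\label{reductions}

In this section and the next we work under the following hypothesis, and ``bounded'' means ``$n$-bounded''.

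\begin{hypothesis}\label{basic}
The group $G$ is finite, $P$ is a $p$-subgroup, and for each $x\in G$ there is a subgroup $P_x$ of index at most $n$ in $P$ such that $\langle P_x,P_x^{\,x}\rangle$ is a $p$-group.
\end{hypothesis}

The hypothesis passes to subgroups of $P$, to subgroups of $G$ containing $P$, and to quotients. It also lifts through central extensions, since a nilpotent group generated by $p$-elements is a $p$-group. We call $x$ a \emph{witness} for $a\in P$ if $\langle a,a^x\rangle$ is not a $p$-group. In that case $a\notin P_x$.

\begin{lemma}\label{easy}
Assume Hypothesis \ref{basic}.
\begin{enumerate}
\item The exponent of $PO_p(G)/O_p(G)$ is at most $n$. In particular, $P\leq O_p(G)$ if $p>n$.
\item If $P$ normalizes a $p'$-subgroup $H$, then $|P:C_P(H)|\leq n^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $e$ be the largest power of $p$ not exceeding $n$. If $a\in P$, then $a^e\in P_x$ for all $x$, so $a^e\in O_p(G)$ by the Baer--Suzuki theorem.

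(2) If $x\in H$ and $a\in P_x$, then $[a,x]$ is a $p$-element of $H$ and so is trivial. Thus all $P$-orbits on $H$ have length at most $n$, and Lemma \ref{isaacs} applies.
\end{proof}

A \emph{length function} on $P$ is a nonnegative function with $\|1\|=0$, $\|a^{-1}\|=\|a\|$ and $\|ab\|\leq\|a\|+\|b\|$.

\begin{lemma}\label{length}
Assume Hypothesis \ref{basic}, and let $r\geq1$. Suppose that, for some length function, every set of at most $n^2$ elements of length at least $r$ has a common witness. Then $P$ has a subgroup of index at most $n$ whose elements have length at most $3nr$.
\end{lemma}
\begin{proof}
Let $X=\{a\in P\mid\|a\|<r\}$. Given $a_0,\dots,a_n\in P$ and $x\in G$, some $a_i^{-1}a_j$ with $i<j$ lies in $P_x$. So these elements have no common witness, and one of them belongs to $X$. It follows that $P$ is covered by $n$ translates of $X$. By Lemma \ref{generation}, the subgroup $\langle X\rangle$ is as required.
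\end{proof}

\begin{proposition}\label{factors}
Assume Hypothesis \ref{basic}, and let $S$ be a normal subgroup of $G$ which is a direct product of nonabelian simple groups. Then a subgroup of bounded index in $P$ normalizes all the simple factors of $S$ and centralizes all but boundedly many of them.
\end{proposition}
\begin{proof}
Let $\Omega$ be the set of simple factors and $\Delta\subseteq\Omega$. Choose $x\in S$ whose coordinates are nontrivial $p'$-elements on $\Delta$ and trivial elsewhere. For $a\in P_x$ the element $x^{-1}x^a=(a^x)^{-1}a$ is a $p$-element, which forces $\Delta^a=\Delta$. So every subset of $\Omega$ has at most $n$ images under $P$. Take $\ell\in\{2,3\}\setminus\{p\}$. A vector of the permutation module $\F_\ell^\Omega$ is determined by two subsets, so it has at most $n^2$ images. By Lemma \ref{isaacs}, the kernel of $P$ on $\Omega$ has index at most $n^4$. Replace $P$ by this kernel.

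Let $\|a\|$ be the number of factors not centralized by $a$. Given at most $n^2$ elements $c_i$ of length at least $n^2$, choose distinct factors $S_i$ with $[S_i,c_i]\neq1$. By the Baer--Suzuki theorem, the image of $c_i$ in $\Aut(S_i)$ has a witness $x_i\in S_i$. The product of the $x_i$ is a common witness. Lemma \ref{length} yields a subgroup $P_0$ of index at most $n$ on which $\|a\|\leq3n^3$. A factor not centralized by $P_0$ is centralized by at most half of its elements, so there are at most $6n^3$ such factors.
\end{proof}

\section{The almost simple case}\label{simple}

The purpose of this section is to establish the following result.

\begin{theorem}\label{almostsimple}
Assume Hypothesis \ref{basic}, with $G$ almost simple with socle $S$. Then $P$ has a subgroup $P_0\leq S$ of bounded index such that either $P_0=1$ or the following holds. For a suitable identification we have $S=\PSL(V)$, where $V$ has dimension at least $4$ over a field of characteristic $p$ and bounded order, and $P_0$ is induced by maps acting trivially on $W$ and $V/W$ for a subspace $W$ of bounded codimension.
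\end{theorem}

By Lemma \ref{easy}, the exponent of $P$ is at most $n$. The group $\mathrm{Out}(S)$ has a subnormal series with at most five cyclic factors (see \cite{GLS}), so $|P:P\cap S|\leq n^5$. For the rest of the section we therefore assume that $G=S$. We may also disregard finitely many groups $S$, including the sporadic groups and the Tits group.

\begin{lemma}\label{alternating}
If $S$ is alternating, then $|P|$ is bounded.
\end{lemma}
\begin{proof}
Let $\|a\|$ be the number of points moved by $a$, and take $\ell\in\{2,3\}\setminus\{p\}$. Suppose we are given at most $n^2$ elements of length at least $12n^2$. For each given element $c$ we can greedily choose points $\alpha_1,\dots,\alpha_\ell$ so that the points $\alpha_i,\alpha_ic$, taken over all $i$ and all $c$, are distinct. Let $x$ be the product of the cycles
\[(\alpha_1,\ \alpha_1c,\ \alpha_2,\ \alpha_2c,\ \dots,\ \alpha_\ell,\ \alpha_\ell c),\]
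multiplied by a disjoint transposition if this is needed to make $x$ even. Then $(\alpha_1,\dots,\alpha_\ell)$ is a cycle of $cc^x$, so $x$ is a common witness. By Lemma \ref{length}, the elements of a subgroup of index at most $n$ move at most $36n^3$ points each. By averaging, that subgroup moves at most $72n^3$ points.
\end{proof}

Now let $S$ be of Lie type over $\F_q$. If $S$ is classical, write $S=L/Z(L)$, where $L$ is $\SL(V)$, $\mathrm{SU}(V)$, $\mathrm{Sp}(V)$ or $\Omega(V)$, and $V$ is the natural module over $F=\F_q$ or $\F_{q^2}$. Orthogonal groups of odd dimension in characteristic $2$ are regarded as symplectic groups. For $\SL(V)$ we use the zero form, so all subspaces are totally singular. We refer to \cite{KL} for Witt's lemma and its standard consequences. If $S$ is exceptional, put $L=S$ and let $V$ be the adjoint module over the algebraic closure of $\F_q$; it is faithful of dimension at most $248$.

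\begin{lemma}\label{cross}
If $p$ does not divide $q$, then $|P|$ is bounded.
\end{lemma}
\begin{proof}
Let $\tilde P$ be the Sylow $p$-subgroup of the preimage of $P$ in $L$, let $Z=\tilde P\cap Z(L)$, and let $A$ be a maximal abelian normal subgroup of $\tilde P$. Then $\tilde P/A$ acts faithfully on $A$ and trivially on the cyclic group $Z$, so its order is at most $|\Aut(A/Z)|\,|A/Z|$. It suffices to bound $|A/Z|$. If $S$ is exceptional, then $A$ is diagonalizable and $|A|\leq n^{248}$.

Let $S$ be classical. Write $V$ as a direct sum of irreducible $A$-modules, and let $A_0$ be the kernel of $A$ on three of the summands, or on all of them if there are fewer. Since $A$ induces a cyclic group on each summand, $|A:A_0Z|\leq n^3$. If $A_0\neq1$, then $\dim C_V(A_0)\geq3$, so $A_0$ fixes a nonzero singular vector $v$. It therefore normalizes the unipotent radical $U$ of the parabolic subgroup stabilizing $\langle v\rangle$. We have $C_L(U)\leq UZ(L)$ (see \cite[Section 2.6]{GLS}), so $C_{A_0}(U)=1$. Lemma \ref{easy}(2) gives $|A_0|\leq n^2$.
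\end{proof}

From now on $p$ divides $q$. Then $Z(L)$ is a $p'$-group, and we regard $P$ as a subgroup of $L$.

\begin{lemma}\label{rank}
The rank of $a-1$ on $V$ is bounded for all $a$ in a subgroup of index at most $n$ in $P$.
\end{lemma}
\begin{proof}
We may assume that $L$ is classical. We apply Lemma \ref{length}, taking $\|a\|$ to be the rank of $a-1$. Let $c_1,\dots,c_k\in P$ have length at least $20k$. We first find $v_i$ and $w_i=v_i(c_i-1)$ such that $v_1,w_1,\dots,v_k,w_k$ is a basis of a totally singular subspace.

Let $W$ be the span of the vectors already chosen, and put $\alpha=c_i-1$. The Jordan form of $\alpha$ provides a subspace $X$ of dimension at least $10k$ on which $\alpha$ is injective and for which $X\cap X\alpha=0$. Write a basis of $(X\oplus X\alpha)\cap W$ in the form $u_j+u_j'\alpha$ with $u_j,u_j'\in X$, and replace $X$ by a complement in $X$ to the span of all $u_j,u_j'$. Now $(X\oplus X\alpha)\cap W=0$. At most $2\dim W$ further linear conditions make $X\oplus X\alpha$ orthogonal to $W$. Since $\dim W\leq2k-2$, we still have $\dim X\geq10$. For $v\in X$, the condition that $\langle v,v\alpha\rangle$ be totally singular is the vanishing of at most four quadratic forms over $\F_q$. The Chevalley--Warning theorem gives a nonzero solution $v_i$.

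The stabilizer in $L$ of a totally singular subspace induces at least the special linear group on it. So some $x\in L$ satisfies $v_ix=w_i$ and $w_ix=-v_i$ for all $i$. Then $v_i(c_i-1)(c_i^x-1)=-v_i$. Hence $(c_i-1)(c_i^x-1)$ is not nilpotent, and $x$ is a common witness.
\end{proof}

\begin{lemma}\label{field}
Suppose that $|P|>n$ and that $a-1$ has rank at most $d$ for all $a\in P$. Then $q$ is $(n,d)$-bounded.
\end{lemma}
\begin{proof}
There is a nontrivial homomorphism $t\mapsto u(t)$ from the additive group of $\F_q$ to $L$ whose matrix entries are polynomials in $t$ of degree at most $9\sqrt q$. Indeed, outside the Suzuki and Ree groups we can use long root elements, for which the degree is at most $3$. In the Suzuki and Ree groups we use elements $x_\alpha(t)x_\beta(\pm t^\theta)$, where $\theta\leq\sqrt{3q}$ is a power of $p$ (see \cite[Section 13.6]{carter}). The conjugates of the elements $u(t)$ generate $L$. So there are $g_1,\dots,g_s\in L$ for which
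\[x(t_1,\dots,t_s)=u(t_1)^{g_1}\cdots u(t_s)^{g_s}\]
maps $\F_q^s$ onto $L$. The entries of this matrix and of its inverse have degree at most $9\sqrt q$ in each variable.

Let $1\neq c\in P$. Since $\dim[V,\langle c,c^x\rangle]\leq2d$, the group $\langle c,c^x\rangle$ is a $p$-group if and only if all products of $2d+1$ factors from $\{c-1,c^x-1\}$ vanish. By the Baer--Suzuki theorem, some entry of one of these products is a nonzero polynomial $f_c(t_1,\dots,t_s)$. Its degree in each variable is at most $18(2d+1)\sqrt q$.

If $q>18n^2(2d+1)\sqrt q$, then a product of at most $n^2$ polynomials $f_c$ does not vanish identically on $\F_q^s$. So any set of at most $n^2$ nontrivial elements of $P$ has a common witness. This is impossible for the elements $a_i^{-1}a_j$, where $i<j$ and $a_0,\dots,a_n\in P$ are distinct.
\end{proof}

Say that a group of linear maps of $V$ is \emph{$d$-flat} if it acts trivially on the factors of a chain $0\leq U\leq W\leq V$ of invariant subspaces with $\dim U\leq d$ and $\codim W\leq d$.

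\begin{lemma}\label{flat}
Suppose that $L$ is classical, and that $|F|$ and the ranks of $a-1$ for $a\in P$ are bounded. Then a subgroup of bounded index in $P$ is $d$-flat for a bounded $d$.
\end{lemma}
\begin{proof}
In the semidirect product $VP$, the number $\pr(V,P)$ is bounded away from zero. By Lemma \ref{pairs}, there are subgroups $V_0\leq V$ and $P_0\leq P$ of bounded index with $|[V_0,P_0]|$ bounded. The $F$-span $U$ of $[V_0,P_0]$ is $P_0$-invariant. Define $W$ by $W/U=C_{V/U}(P_0)$, so that $V_0\leq W$. The kernel of $P_0$ on $U\oplus V/W$ is as required.
\end{proof}

The next proposition is what singles out the special linear groups. We state it for two subgroups, because it will also be used to establish (A3).

\begin{proposition}\label{key}
Let $L$ be classical of characteristic $p$ with $|F|\leq d$, and let $P_1,P_2$ be $d$-flat subgroups of $L$. Suppose that, for each $x\in L$, some subgroups of index at most $n$ in $P_1$ and $P_2^x$ generate a $p$-group. Then $\dim[V,P_1]$ or $\codim C_V(P_2)$ is $(n,d)$-bounded.
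\end{proposition}
\begin{proof}
Fix the least $k$ with $2^k>n^2$. Suppose that both quantities, and hence $\dim V$, are sufficiently big in terms of $k$ and $d$. We construct subgroups $A\leq P_1$ and $B\leq P_2$, epimorphisms $\lambda:A\to\F_p^k$ and $\mu:B\to\F_p^k$, and bases $e,u_1,\dots,u_k$ and $f,w_1,\dots,w_k$ of two totally singular subspaces, such that
\begin{equation}\label{config}
e(a-1)=\sum_i\lambda_i(a)u_i,\qquad w_i(b-1)=\mu_i(b)f
\end{equation}
for $a\in A$ and $b\in B$. Let $0\leq U_j\leq W_j\leq V$ be the chain for $P_j$.

\emph{Construction of $A$.} Let $Z$ be the kernel of $P_1$ on $W_1\oplus V/U_1$. Then $P_1/Z$ is elementary abelian, and $(a,a')\mapsto(a-1)(a'-1)$ induces a biadditive map on $P_1/Z$ with values in $\Hom(V/W_1,U_1)$. The latter group has order $p^s$ with $s$ bounded in terms of $d$. For $e\in V$ the rule $\theta_e(a)=e(a-1)+U_1$ defines a homomorphism $P_1/Z\to W_1/U_1$. As $e$ runs through a basis of a complement to $W_1$, the images of these maps span $[V,P_1]$ modulo $U_1$. So some $\theta_e$ is injective on a subspace $E$ of $P_1/Z$ whose dimension is as big as we wish.

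The biadditive map vanishes identically on a subspace of $E$ of dimension at least $\lfloor\dim E/(2s+1)\rfloor$. To see this, find a nonzero isotropic vector by the Chevalley--Warning theorem, pass to a complement to it in its two-sided orthogonal space, and repeat. On the preimage of this subspace in $P_1$, the map $a\mapsto a-1$ is additive. After passing to a subgroup of index at most $|F|$, we also have $e(a-1)\perp e$. The image of $\theta_e$ is still big, so this subgroup contains $a_1,\dots,a_k$ for which the vectors $u_i=e(a_i-1)$ are linearly independent.

Put $A=\langle a_1,\dots,a_k\rangle\cong\F_p^k$. The first equation in \eqref{config} holds. The $u_i$ lie in $[V,A]\cap C_V(A)$, so they are orthogonal to themselves and to each other. In the orthogonal case they are singular, because $e\perp u_i$ and $e+u_i=ea_i$.

\emph{Construction of $B$.} We successively choose $b_j\in P_2$ and $w_j\in W_2\cap U_2^\perp$ such that $w_i(b_j-1)\neq0$ exactly when $i=j$. Suppose that $j$ pairs have been chosen. The centralizer $P^*$ of $w_1,\dots,w_j$ in $P_2$ has index at most $|U_2|^j$. Since $b-1$ has rank at most $2d$ for $b\in P_2$, the subspace
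\[W^*=W_2\cap U_2^\perp\cap C_V(b_1,\dots,b_j)\]
has $(j,d)$-bounded codimension. If $P^*$ centralized $W^*$, then $C_V(P_2)$ would also have $(j,d)$-bounded codimension. So we can choose the next pair in $P^*\times W^*$, and continue until there are $k|U_2|$ pairs.

Among these are $k$ pairs, which we renumber, for which $w_i(b_i-1)$ is the same vector $f\in U_2$. Put $B=\langle b_1,\dots,b_k\rangle$. Since $B$ fixes $f$, the second equation in \eqref{config} holds. The vector $f$ is orthogonal to each $w_i$, and it is singular because $w_i+f=w_ib_i$.

\emph{Adjusting the vectors.} Suppose that $L\neq\SL(V)$. The subspace
\[V_0=C_V(\langle A,B\rangle)\cap\langle e,w_1,\dots,w_k\rangle^\perp\]
is orthogonal to $f$ and to all $u_i$. It has $(k,d)$-bounded codimension, so it contains an orthogonal sum of $k$ hyperbolic planes. In such a space we can find $k$ vectors with any prescribed admissible values of the forms. By adding vectors of $V_0$ to $e$ and to the $w_i$, we can therefore make $e$ singular and $\langle w_1,\dots,w_k\rangle$ totally singular. This does not affect \eqref{config}.

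In all cases both lists are linearly independent: the $u_i$ lie in $C_V(A)$ while $e$ does not, and the $w_i$ are independent modulo $C_V(B)$, which contains $f$. This completes the construction.

As $\dim V$ is big, Witt's lemma gives $x\in L$ with $fx=e$ and $w_ix=u_i$ for all $i$. Then
\[e(a-1)(b^x-1)=\Big(\sum_i\lambda_i(a)\mu_i(b)\Big)e\qquad(a\in A,\ b\in B).\]
There are subgroups $A_0\leq A$ and $B_0\leq B$ of index at most $n$ such that $\langle A_0,B_0^x\rangle$ is a $p$-group. For $a\in A_0$ and $b\in B_0$ the map $(a-1)(b^x-1)$ is nilpotent. So $\lambda(A_0)$ and $\mu(B_0)$ are orthogonal subspaces of $\F_p^k$, each of index at most $n$. This gives $p^k\leq n^2$, a contradiction.
\end{proof}

We will combine this with the following inequality, valid for any subgroup $R$ of a classical group $L$, which comes from the injection $a\mapsto a-1$:
\begin{equation}\label{size}
|R|\leq|\Hom(V/C_V(R),[V,R])|.
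\end{equation}

\begin{proof}[Proof of Theorem \ref{almostsimple}]
Whenever $|P|$ is bounded we take $P_0=1$. By Lemmas \ref{alternating} and \ref{cross}, we may assume that $S$ is of Lie type in characteristic $p$. By Lemmas \ref{rank} and \ref{field}, we may assume that $q$ and the ranks of the maps $a-1$ are bounded. If $\dim V\leq248$, then $|S|$ is bounded. So let $S$ be classical with $\dim V>248$. By Lemma \ref{flat} we may assume that $P$ is $d$-flat for a bounded $d$.

Proposition \ref{key} with $P_1=P_2=P$ bounds $\dim[V,P]$ or $\codim C_V(P)$. If $L\neq\SL(V)$, these numbers are equal, since $C_V(P)=[V,P]^\perp$. Then $|P|$ is bounded by \eqref{size}. If $L=\SL(V)$, we replace $V$ by its dual if necessary, so that $W=C_V(P)$ has bounded codimension. We take $P_0$ to be the kernel of $P$ on $V/W$.
\end{proof}

\section{Theorems \ref{main1} and \ref{main2}}\label{thms}

\begin{proof}[Proof of Theorem \ref{main1}(1)]
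Taking $x=1$, we may assume that $K$ is nilpotent. Each Sylow subgroup $P$ of $K$ satisfies Hypothesis \ref{basic}, and $P\leq O_p(G)$ if $p>n$. It is therefore enough to find, for one prime $p$, an $m$-axial subgroup of bounded index in $P$, with $m$ bounded. We may assume that $O_p(G)=1$, and we will repeatedly replace $P$ by subgroups of bounded index.

By Lemma \ref{easy}(2), we may assume that $P$ centralizes $F(G)$. Let $E$ be the product of the components of $G$. Recall that an automorphism of a quasisimple group is trivial if it is trivial modulo the centre. By Proposition \ref{factors}, applied to $G/Z(E)$, we may assume that $P$ normalizes every component and centralizes all except $L_1,\dots,L_t$, with $t$ bounded.

Apply Theorem \ref{almostsimple} to the image of $PL_i$ in $\Aut(L_i/Z(L_i))$ for each $i$. Intersect the resulting subgroups of $P$, and delete from the list the components that are now centralized. Then $L_i/Z(L_i)=\PSL(V_i)$, and $P$ induces on it a group $R_i$ of inner automorphisms of the form described in that theorem. Since $C_G(F(G)E)=Z(F(G))$, we have $P\leq L_1\cdots L_tZ(F(G))$. As $Z(F(G))$ is a $p'$-group, it follows that $P\leq L_1\cdots L_t$. Thus (A1) and (A2) hold.

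Suppose that $L_i^g=L_j$ and that (A3) fails for $g$. Then the isomorphism $\PSL(V_i)\to\PSL(V_j)$ is induced by a semilinear bijection $V_i^*\to V_j$. Regard $R_j$ and $R=R_i^g$ as $p$-subgroups of $\SL(V_j)$. For a bounded $d$, both are $d$-flat, and
\[\codim C_{V_j}(R_j)\leq d,\qquad\dim[V_j,R]\leq d.\]
For $y\in L_j$, the projections of $P_{gy}$ and $P_{gy}^{\,gy}$ to $\PSL(V_j)$ have index at most $n$ in $R_j$ and $R^y$, and generate a $p$-group. By Proposition \ref{key}, either $\dim[V_j,R_j]$ or $\codim C_{V_j}(R)$ is bounded. By \eqref{size}, there is a bounded $m_0$, independent of $g$, such that $|R_j|\leq m_0$ or $|R_i|\leq m_0$.

Finally, pass to the kernel of the projections of $P$ onto those $R_i$ which have order at most $m_0$, and delete the corresponding components. The index is at most $m_0^t$. Conditions (A1) and (A2) hold as before, and now (A3) holds as well.
\end{proof}

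\begin{lemma}\label{converse}
Let $P$ be an $m$-axial $p$-subgroup of $G$, and let $x\in G$. Then $P$ has a subgroup $P_x$ of $m$-bounded index such that the image of $\langle P_x,P_x^{\,x}\rangle$ in $G/O_p(G)$ is an abelian $p$-group.
\end{lemma}
\begin{proof}
We may assume that $O_p(G)=1$. Both $P$ and $P^x$ lie in the product $E$ of the components. Suppose that $L_i^x=L_j$. By (A2) and (A3), the projections of $P$ and $P^x$, lifted to $\SL(V_j)$, fix pointwise a common subspace $W$ of codimension at most $2m$. Let $P_x$ consist of those $a\in P$ for which $a$ and $a^x$ act trivially on $V_j/W$, for every such pair $(i,j)$. Its index is $m$-bounded.

The projection of $\langle P_x,P_x^{\,x}\rangle$ to each simple factor of $E/Z(E)$ is an abelian $p$-group. Hence $\langle P_x,P_x^{\,x}\rangle$ is nilpotent, and so is a $p$-group. It is abelian because $Z(E)$ is a $p'$-group.
\end{proof}

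\begin{proof}[Proof of Theorem \ref{main1}(2)]
We may assume that $K$ is nilpotent with $m$-axial Sylow subgroups. Let $N_p$ be the normal closure in $G$ of its Sylow $p$-subgroup. Modulo $O_p(G)$, the group $N_p$ lies in a product of components of type $\PSL_d(p^k)$ with $d\geq4$. If $r\neq p$, then none of these simple groups is a composition factor of $N_r$. So these components centralize the image of $N_r$, and $[N_p,N_r]\leq O_p(G)$. By symmetry, $[N_p,N_r]=1$.

Given $x$, take the subgroup $P_x$ of Lemma \ref{converse} for each Sylow $p$-subgroup $P$ with $p\leq m$, and put $P_x=P\leq O_p(G)$ for $p>m$. The product $K_x$ of these subgroups has $m$-bounded index, and $\langle K_x,K_x^{\,x}\rangle$ is nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2} and Corollary \ref{cor}]
The first assertion of the theorem follows from Corollary \ref{virtual} and Theorem \ref{main1}(1), and the second from Lemma \ref{converse}. Part (2) of the corollary is contained in (A1). In part (1) we have $\dim V_i\leq r$ for all $i$, so the image of an $m$-axial subgroup in $G/O_p(G)$ has $(r,m)$-bounded order.
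\end{proof}

\section{A topological argument}\label{local}

The following setting covers both profinite groups and ultraproducts of finite nilpotent groups. Let $\Gamma$ be a group and $\NN$ a nonempty family of normal subgroups closed under finite intersections. We give $\Gamma$ the topology in which $\NN$ is a base of neighbourhoods of $1$. Let $K\leq\Gamma$, and fix a nonempty family of subgroups of finite index in $K$, called \emph{large}, which is closed under finite intersections and under passing to overgroups in $K$. In this section subgroups are generated abstractly.

\begin{hypothesis}\label{stable}
For every nonempty subset $X\subseteq\Gamma$ there exist $x\in X$, $N\in\NN$, a large subgroup $Q$ and an integer $m$ with the following property. For each $b\in Q$, the centralizer in $Q$ of the set $b^{X\cap xN}$ is large and has index at most $m$ in $Q$.
\end{hypothesis}

The stated property persists if $N$ and $Q$ are made smaller.

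\begin{lemma}\label{class2}
Let $Q$ be large, and let $\phi_i$, for $i\in I$, be homomorphisms from $Q$ to a group $H$. Suppose that for each $b\in Q$ the subgroup
\[b^\perp=\{a\in Q\mid[\phi_i(a),\phi_j(b)]=1\text{ for all }i,j\}\]
is large and has index at most $m$ in $Q$. Then there is a large $Q_1\leq Q$ such that the subgroups $\phi_i(Q_1)$ generate a nilpotent group of class at most $2$. If $m=1$, this group is abelian.
\end{lemma}
\begin{proof}
The last assertion is clear. Define $\Phi,\Psi:Q\to H^{I\times I}$ by $\Phi(a)_{ij}=\phi_i(a)$ and $\Psi(a)_{ij}=\phi_j(a)$. The conditions $[\Phi(a),\Psi(b)]=1$, $a\in b^\perp$ and $b\in a^\perp$ are equivalent. By Lemma \ref{bfc}, the set
\[C(Q_1)=\{[\Phi(a),\Psi(b)]\mid a,b\in Q_1\}\]
is finite for some large subgroup $Q_1=b_1^\perp\cap\dots\cap b_m^\perp$. Among all large $Q_1\leq Q$, choose one with $|C(Q_1)|$ least. For $c\in Q_1$ we then have $C(Q_1\cap c^\perp)=C(Q_1)$. Hence each $[\phi_i(a),\phi_j(b)]$ with $a,b\in Q_1$ commutes with each $\phi_k(c)$.
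\end{proof}

Hypothesis \ref{stable} gives no control over the position of $x$ in $X$. The idea of the next proof is that, in a normal closure of $K$, this point can be chosen to act trivially modulo a nilpotent subgroup on the conjugates of $Q$ by elements close to $1$.

\begin{proposition}\label{core}
Assume Hypothesis \ref{stable}. There are $N\in\NN$, a large subgroup $Q$, and subgroups $Y,M,H$ of $\Gamma$ such that:
\begin{enumerate}
\item $[N,Q]\leq Y$;
\item $Q\leq M$, and $Y$ normalizes $M$;
\item $H\unlhd M$, the quotient $M/H$ is nilpotent of class at most $2$, and $Q(H\cap N)$ is nilpotent.
\end{enumerate}
Suppose in addition that every member of $\NN$ meets $K$ in a large subgroup, and that one can always take $m=1$ in Hypothesis \ref{stable}. Then we can arrange that $Q\leq N$, $M\leq Y\unlhd\Gamma$, and $M/H$ is abelian.
\end{proposition}
\begin{proof}
\emph{Step 1.} Let $D$ be the subgroup of all $y\in\Gamma$ for which $C_K(y)$ is large. Apply the hypothesis to $X=D$, obtaining $x$, $N_0$, $Q$ and $m$. We may assume that $x$ centralizes $Q$. Then $b^{D\cap xN_0}=b^{D_0}$ for $b\in Q$, where $D_0=D\cap N_0$. Apply Lemma \ref{class2} to the maps $a\mapsto a^y$ with $y\in D_0$, and replace $K$ by the resulting large subgroup. This does not change $D$. Now the subgroups $C_K(b)$, for $b\in K$, are large of uniformly bounded index, and so $K\leq D$. Moreover
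\[W=\langle K^{D_0}\rangle\]
is nilpotent, and it is normalized by $KD_0=D\cap KN_0$.

Let $U$ be the set of those $x\in\Gamma$ for which $\langle Q^N\rangle^x\leq D$ for some large $Q$ and some $N\in\NN$. This set is open. It is also dense, as we see by applying the hypothesis to an arbitrary nonempty open set $X$. Let $\Gamma_0$ be the normalizer of $KN_0$ in $\Gamma$. If $x\in U\cap\Gamma_0$, then for all sufficiently small $Q$ and $N$ we have $\langle Q^N\rangle^x\leq D\cap KN_0$. Therefore
\begin{equation}\label{normalizes}
\langle Q^N\rangle^x\ \text{ normalizes }\ W.
\end{equation}

\emph{Step 2.} Let $Y_0$ be the closure of $\langle K^{\Gamma_0}\rangle$; it is a normal subgroup of $\Gamma_0$. Apply the hypothesis to $X=Y_0$, obtaining $z\in Y_0$, $N_1\leq N_0$ and a large $Q$. We are free to replace $z$ by any element of $Y_0\cap zN_1$. So we may assume that $z=c_1\cdots c_k$ with $c_i\in K^{g_i}$ and $g_i\in\Gamma_0$. Put $z_j=c_1\cdots c_j$ for $0\leq j\leq k$.

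For $h\in N_1$ we may further replace $z$, $c_i$, $g_i$ by $z^h$, $c_i^h$, $g_ih$. This replaces $z_jg_i^{-1}$ by $h^{-1}z_jg_i^{-1}$. A finite intersection of dense open sets meets $N_1$, so we may assume that $z_jg_i^{-1}\in U$ for all $i$ and $j$.

By \eqref{normalizes}, we can shrink $Q$ and choose $N_2\leq N_1$ in $\NN$ so that, with $L=\langle Q^{N_2}\rangle$, the group
\[T=\langle L^{z_0},L^{z_1},\dots,L^{z_k}\rangle\]
normalizes every $W^{g_i}$. By Fitting's theorem, $B=\prod_i(T\cap W^{g_i})$ is a nilpotent normal subgroup of $T$. For $u\in L$ we have
\[(u^{z_{i-1}})^{-1}u^{z_i}=[u^{z_{i-1}},c_i]\in T\cap W^{g_i},\]
because $c_i\in W^{g_i}$. Consequently $u^zB=uB$ for all $u\in L$.

Put $Y=Y_0\cap N_2$. Let $a,b\in Q$, and suppose that $a$ centralizes $b^{Y_0\cap zN_1}$. For $y,y'\in Y$ we have $y'zy^{-1}\in Y_0\cap zN_1$, so $[a^y,b^{y'z}]=1$. Hence $[a^y,b^{y'}]\in B$. Thus Lemma \ref{class2} applies to the maps $a\mapsto a^yB$ with $y\in Y$. After shrinking $Q$, put $M=\langle Q^Y\rangle$ and $H=M\cap B$. Then $H$ is nilpotent and normal in $M$, and $M/H$ has class at most $2$. Also $[N_2,Q]\leq Y$.

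\emph{Step 3.} Let $H_i=\gamma_i(H)$. Apply the hypothesis to $X=H_i$, obtaining $x\in H_i$, $N^{(i)}\in\NN$ and a large $Q_i\leq Q$. Let $a,b\in Q_i$, and suppose that $a$ centralizes both $b$ and $b^{H_i\cap xN^{(i)}}$. For $v\in H_i\cap N^{(i)}$, the element $a$ centralizes $(b^x)^{-1}b^{xv}=[b^x,v]$, which equals $[b,v]$ modulo $H_{i+1}$. So $a$ centralizes $b^v$ modulo $H_{i+1}$.

Lemma \ref{class2} therefore applies to the maps $a\mapsto a^vH_{i+1}$ with $v\in H_i\cap N^{(i)}$. After shrinking $Q_i$, we obtain
\[[v,a_1,a_2,a_3]\in H_{i+1}\qquad(v\in H_i\cap N^{(i)},\ a_1,a_2,a_3\in Q_i).\]
Only finitely many $H_i$ are nontrivial. Replace $Q$ by its intersection with the corresponding $Q_i$, and let $N$ be the intersection of $N_2$ with the corresponding $N^{(i)}$. The group $Q\leq W$ is nilpotent, and it acts nilpotently on each factor of the central series $(H_i\cap N)$ of $H\cap N$. Hence $Q(H\cap N)$ is nilpotent. This proves (1)--(3).

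Under the additional assumptions we take $K\leq N_0$ in Step 1, so that $\Gamma_0=\Gamma$ and $Y\unlhd\Gamma$. We take $Q\leq N_2$ in Step 2, so that $M\leq Y$, and $Q\leq N$ in Step 3. The group $M/H$ is abelian by the last assertion of Lemma \ref{class2}.
\end{proof}

\section{Proof of Theorem \ref{main3}}

Commuting probability does not decrease on passing to subgroups, and $[g,a]\in F(G)$ whenever $a\in F(G)$. We may therefore replace $G$ and $K$ by $F(G)$ and $K\cap F(G)$, and assume that $G$ is nilpotent.

Suppose that the theorem fails for some $\ep$. For each positive integer $s$, choose a finite nilpotent group $G_s$ and a subgroup $K_s$ satisfying the hypothesis, such that no subgroup of index at most $s$ in $K_s$ satisfies the conclusion with $c=s$. Let $G$ and $K$ be the ultraproducts of these groups with respect to a nonprincipal ultrafilter. A subgroup of $K$ will be called large if it is an ultraproduct of subgroups of the $K_s$ of uniformly bounded index.

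Let $\mathcal I$ be the set of ultraproducts of sequences $\gamma_{i(s)}(G_s)$. This is a chain of normal subgroups of $G$. Let $\NN$ consist of those $N\in\mathcal I$ for which there are an integer $c$ and a large $Q$ such that $[g,a_1,\dots,a_c]\in N$ for all $g\in G$ and $a_i\in Q$. Clearly $G\in\NN$. By \L o\'s's theorem, we obtain a contradiction if we show that $1\in\NN$.

Let $R=\bigcap\NN$ and $\Gamma=G/R$. We equip $\Gamma$ with the images of $\NN$, of $K$ and of its large subgroups.

\begin{lemma}\label{ultra}
Hypothesis \ref{stable} holds in $\Gamma$.
\end{lemma}
\begin{proof}
Let $m$ bound both the index and the order in Corollary \ref{virtual}, and put $\delta=1/(4m^4)$. For $x=(x_s)\in G$ and $N=(N_s)\in\NN$, let $\rho(x,N)$ be the ultralimit of the proportion of pairs $(a,b)\in K_s^2$ with $[a,b^{x_s}]\in N_s$. Let $X\subseteq G$ be the preimage of a nonempty subset of $\Gamma$. Choose $x\in X$ and $N\in\NN$ such that
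\[\rho(x,N)<\delta+\inf\{\rho(y,N')\mid y\in X,\ N'\in\NN\}.\]
Take $Q_s\leq K_s$ of index at most $m$ with $|[Q_s,Q_s^{x_s}]|\leq m$, and let $Q$ be the ultraproduct of the $Q_s$.

Let $y\in X\cap xN$ and let $N'\leq N$ belong to $\NN$. Consider the sets
\[C=\{(a,b)\in Q_s^2\mid[a,b^{x_s}]\in N_s\},\quad C'=\{(a,b)\in Q_s^2\mid[a,b^{y_s}]\in N'_s\}.\]
For almost all $s$ we have $C'\subseteq C$ and, by the choice of $x$ and $N$, also $|C\setminus C'|<\delta|K_s|^2$. The rows and columns of both sets are subgroups of $Q_s$, and those of $C$ have index at most $m$. If $(a,b)\in C\setminus C'$, then there are at least $|Q_s|/2m$ elements $b'$ with $(a,b')\in C\setminus C'$. For each of these there are at least $|Q_s|/2m$ elements $a'$ with $(a',b')\in C\setminus C'$. This would give $|C\setminus C'|\geq\delta|K_s|^2$. Hence $C=C'$ for almost all $s$.

Since $N'$ was arbitrary, for $a,b\in Q$ the equation $[a,b^x]=1$ implies that $[a,b^y]\in R$ for all $y\in X\cap xN$. Finally, $C_Q(b^x)$ is large and has index at most $m$ in $Q$.
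\end{proof}

Apply Proposition \ref{core} in $\Gamma$. For $g\in N$ and $a_i\in Q$, in the notation of that proposition, we have successively
\[[g,a_1]\in Y\cap N,\qquad[g,a_1,a_2]\in M\cap N,\qquad[g,a_1,\dots,a_4]\in H\cap N.\]
Since $Q(H\cap N)$ is nilpotent, $[g,a_1,\dots,a_c]=1$ for some fixed $c$.

Returning to $G$, we have found $N\in\NN$, a large $Q$ and an integer $c$ such that
\[\Sigma=\{[g,a_1,\dots,a_c]\mid g\in N,\ a_i\in Q\}\subseteq R.\]
The set $\Sigma$ is an ultraproduct of subsets of the $G_s$, so there is a least member $J$ of $\mathcal I$ containing it. Then $J\leq R$. Also $J\in\NN$, because $N\in\NN$. Write $J$ as the ultraproduct of the groups $\gamma_{i(s)}(G_s)$. Taking one more commutator shows that the ultraproduct of the groups $\gamma_{i(s)+1}(G_s)$ belongs to $\NN$, and hence contains $J$. As the $G_s$ are nilpotent, $J=1$. This contradiction proves Theorem \ref{main3}.\qed

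\section{Theorem \ref{main4}}

Let $H,K$ be closed subgroups of a profinite group $G$. By \cite[Lemmas 2.2 and 2.3]{DGMS2}, the number $\pr(H,K)$ is the infimum of $\pr(HN/N,KN/N)$ over the open normal subgroups $N$, and
\[\pr(H,K)\leq\pr(HN/N,KN/N)\,\pr(H\cap N,K\cap N).\]
If $\pr(H,K)>0$, it follows that $\pr(H\cap N,K\cap N)>3/4$ for some $N$. Then $[H\cap N,K\cap N]=1$, by \cite[Lemma 2.4]{DGMS1} applied in the finite quotients.

\begin{proof}[Proof of Theorem \ref{main4}]
By the preceding remark, for each $x\in G$ there is an open subgroup $Q$ of $K$ with $[Q,Q^x]=1$. In particular, we may assume that $K$ is abelian. Let $\NN$ be the set of open normal subgroups of $G$, and let the large subgroups of $K$ be the open ones. We verify Hypothesis \ref{stable} with $m=1$. The argument is a variant of the Baire category argument used in \cite[Section 7]{DGMS1}.

Suppose that it fails for $X$. Then for all $x\in X$ and $N\in\NN$ there is $y\in X\cap xN$ with $[K\cap N,(K\cap N)^y]\neq1$. Starting from $x_0\in X$ and $N_0=G$, we can choose $x_{i+1}\in X\cap x_iN_i$ and $N_{i+1}\leq N_i$ in $\NN$ such that
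\[[K\cap N_i,(K\cap N_i)^{x_{i+1}}]\not\leq N_{i+1}.\]
By compactness there is $x\in\bigcap_ix_iN_i$. Take an open $Q\leq K$ with $[Q,Q^x]=1$, and put $R=\bigcap_iN_i$. The open subgroup $Q(K\cap R)$ of $K$ contains $K\cap N_i$ for some $i$, again by compactness. Hence $[K\cap N_i,(K\cap N_i)^x]\leq R\leq N_{i+1}$. Since $x\in x_{i+1}N_{i+1}$, this is a contradiction.

The last part of Proposition \ref{core} now gives an open subgroup $Q$ of $K$ and a series
\[Q\leq Q(H\cap N)\unlhd M\cap N\unlhd Y\unlhd G\]
in which $Q(H\cap N)$ is nilpotent. Taking closures, we find that $Q$ lies in a closed nilpotent subnormal subgroup of defect at most $3$. In particular, $Q$ is subnormal in $G$.
\end{proof}

We finish with the example promised in the introduction.

\begin{example}\label{example}
{\rm Consider the unital $\F_p$-algebra on noncommuting generators $e_1,\dots,e_c$ defined by setting all monomials with a repeated letter equal to zero. Let $H_c$ be the group generated by the elements $1+e_j$. These have order $p$ and abelian normal closures, and $H_c$ is a finite $p$-group of class $c$.

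Let $T=\prod_{i\geq1}C_i$, where $C_i$ is cyclic of order $p^i$. Let $B_i$ be a direct product of copies of $H_{p^i}$, permuted regularly by $C_1\times\dots\times C_{i-1}$. Let $C_i$ permute the generators of each copy cyclically, and let $C_j$ act trivially on $B_i$ for $j>i$. Form the pro-$p$ group $G=(\prod_iB_i)\rtimes T$. Let $a_i$ be the element $1+e_1$ of one of the copies in $B_i$, and put $K=\prod_i\langle a_i\rangle$.

For $x\in G$, the elements $a_i$ and $a_i^x$ commute unless $i$ is the position of the first nontrivial coordinate of the image of $x$ in $T$. Hence $\pr(K,K^x)\geq1/p$ for all $x$. However, the normal closure of any open subgroup of $K$ contains almost all $B_i$, so it is not nilpotent. Similarly, consider the finite quotient involving only the indices $i\leq s$, and let $k\leq s$. A subgroup of index less than $p^k$ in the image of $K$ projects nontrivially to one of the last $k$ groups $B_i$, so its normal closure has class at least $p^{s-k+1}$.}\qed
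\end{example}

\begin{thebibliography}{99}

\bibitem{carter} R. W. Carter, \emph{Simple Groups of Lie Type}, Wiley, London, 1972.

\bibitem{DGMS1} E. Detomi, R. M. Guralnick, M. Morigi and P. Shumyatsky, Commuting probability for conjugate subgroups of a finite group, arXiv:2505.10521.

\bibitem{DGMS2} E. Detomi, R. M. Guralnick, M. Morigi and P. Shumyatsky, Coprime automorphisms of profinite groups and the commuting probability of Sylow subgroups, arXiv:2609.29925.

\bibitem{DLMS} E. Detomi, A. Lucchini, M. Morigi and P. Shumyatsky, Commuting probability for the Sylow subgroups of a finite group, arXiv:2311.10454.

\bibitem{DS} E. Detomi and P. Shumyatsky, On the commuting probability for subgroups of a finite group, arXiv:2102.06983.

\bibitem{eberhard} S. Eberhard, Commuting probabilities of finite groups, \emph{Bull. London Math. Soc.} \textbf{47} (2015), 796--808.

\bibitem{ES} S. Eberhard and P. Shumyatsky, Probabilistically nilpotent groups of class two, arXiv:2108.02021.

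\bibitem{go} D. Gorenstein, \emph{Finite Groups}, Harper and Row, New York, 1968.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., Providence, RI, 1998.

\bibitem{isaacs} I. M. Isaacs, Large orbits in actions of nilpotent groups, \emph{Proc. Amer. Math. Soc.} \textbf{127} (1999), 45--50.

\bibitem{KL} P. Kleidman and M. Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, Cambridge Univ. Press, Cambridge, 1990.

\bibitem{neumann} P. M. Neumann, Two combinatorial problems in group theory, \emph{Bull. London Math. Soc.} \textbf{21} (1989), 456--458.

\end{thebibliography}
\end{document}
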